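\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\mathrm{c}}}

\begin{document}

\title{Quantum spins on the complete graph and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ornberg, Fr\"ohlich and Ueltschi found the limiting generating function of the spin density in the Heisenberg, \textsc{xy} and interchange models on the complete graph. We give a short, self-contained proof of their formulas, for all spins and all temperatures. Cyclicity of the trace shows that the partition function, multiplied by a Vandermonde determinant, solves the heat equation. This turns the generating function into an average over an explicit probability density, and the limit is read off at the maximum of its exponent. The proof includes the first-order transition point of the interchange model.
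\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

We consider $n$ quantum spins on the complete graph and the generating function $\langle\exp\{\frac hn\sum_iS_i^{(1)}\}\rangle$ of their average in the Gibbs state. The main result of Bj\"ornberg, Fr\"ohlich and Ueltschi \cite[Theorems 2.1--2.3]{BFU} is its limit as $n\to\infty$ in three models: the isotropic Heisenberg ferromagnet, its anisotropic version, and the interchange model. In each case the limit is the Laplace transform of the uniform measure on an orbit of the symmetry group. The purpose of this paper is a simpler proof of all three formulas.

The spin-$\frac12$ ferromagnet was analysed by T\'oth \cite{Tot} and Penrose \cite{Pen}, and later by Alon and Kozma \cite{AK}. The free energy of the interchange model is due to Bj\"ornberg \cite{Bjo}. The proofs in \cite{BFU} decompose the trace into irreducible representations. For the Heisenberg models they use a saddle-point estimate of the multiplicities, and bounds on matrix elements of ladder operators. For the interchange model they use random loops, Schur polynomials, and character ratios and dimensions for the symmetric group. Bj\"ornberg, Rosengren and Ryan \cite{BRR} treat more general interchange models by Schur--Weyl duality. A different route is the theory of Fannes, Spohn and Verbeure \cite{FSV}, which rests on the quantum de Finetti theorem. It describes limiting Gibbs states as mixtures of product states, but symmetry and the variational principle do not fix the weights of phases that coexist at a first-order transition.

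None of these tools is needed here. One short computation (Lemma \ref{lem heat}) gives an exact formula in which the limiting function already appears at finite $n$, averaged over a probability measure (Proposition \ref{prop rep}). The isotropic Heisenberg model and the interchange model are two instances of this formula. The anisotropic model then follows by comparison with the isotropic one.

The argument also covers two points left open by the proofs in \cite{BFU}. First, at the critical temperature of the interchange model the variational problem has two solutions, whereas \cite[Section 6]{BFU} and \cite[Theorem 1.7]{BRR} rely on uniqueness. We show that the ordered solution prevails, as stated in \cite{BFU}. Second, for spin $S\geq1$ the anisotropic Hamiltonian differs from a function of the total spin by a bounded, non-scalar term. This term is omitted in \cite[Section 5]{BFU} and retained here.

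The ingredients have well-known sources. Lemma \ref{lem heat} is the classical formula for the radial part of the Casimir operator, and the trace argument is the one in Freudenthal's proof of the Weyl character formula \cite{Fre}. Solving a heat equation and then antisymmetrising is the method of Itzykson and Zuber \cite{IZ}. Gaussian integrals of this type are standard for classical mean-field models \cite{EN,EW}. For quantum spins, the closest formulas we know are those of van der Sijs \cite{vdS}, who writes the spin-$\frac12$ partition function as an integral, and of Polychronakos and Sfetsos \cite{PS}, who use a discrete antisymmetrisation for SU($N$). Both start from the multiplicities of irreducible representations. The count of ladder operators that ends Section \ref{sec aniso} is adapted from \cite{BFU}.

\subsection*{Organization of the paper}
Section \ref{sec results} states the three theorems and Section \ref{sec rep} derives the integral representation. The theorems are proved in Sections \ref{sec iso}--\ref{sec int}. The appendix solves the classical maximisation problem that enters the third statement. We do not revisit the translation into random loops or the critical exponents, which are separate matters in \cite{BFU}.

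\section{Setting and results}
\label{sec results}

Fix $S\in\{\frac12,1,\frac32,\dots\}$ and $\beta>0$, and put $\theta=2S+1$. For a matrix $A$ on $\bbC^\theta$, let $A_i$ be its action on the $i$th factor of $(\bbC^\theta)^{\otimes n}$. Let $S^{(1)},S^{(2)},S^{(3)}$ be the spin-$S$ matrices, and let $T_{i,j}$ exchange the factors $i$ and $j$. The Hamiltonians are
\begin{align}
H^{\rm Heis}_{n,\Delta}&=-\frac2n\sum_{i<j}\bigl(S_i^{(1)}S_j^{(1)}+S_i^{(2)}S_j^{(2)}+\Delta S_i^{(3)}S_j^{(3)}\bigr),\\
H^{\rm int}_n&=-\frac1n\sum_{i<j}T_{i,j}.
\end{align}
Their Gibbs states $\Tr(\,\cdot\,e^{-\beta H})/\Tr e^{-\beta H}$ are written $\langle\cdot\rangle^{\rm Heis}_{n,\beta,\Delta}$ and $\langle\cdot\rangle^{\rm int}_{n,\beta}$.

\subsection{Heisenberg and \textsc{xy}-models}
For $y\in\bbR$ and $0\leq m<S$, let
\begin{equation}\label{def g}
\eta(y)=\log\Tr e^{yS^{(3)}}=\log\frac{\sinh(\theta y/2)}{\sinh(y/2)},
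\qquad
g_\beta(m)=\min_{y\in\bbR}\bigl[\eta(y)-my\bigr]+\beta m^2 .
\end{equation}
As $\eta$ is convex, the minimum is attained where $\eta'(y)=m$, so $g_\beta$ is the function used in \cite{BFU}. It has a unique maximiser $m^\star=m^\star(\beta)$; this is proved in Section \ref{sec iso}.

\begin{theorem}[Isotropic Heisenberg model]\label{thm iso}
For every $h\in\bbC$,
\[
\lim_{n\to\infty}\Bigl\langle\exp\Bigl\{\frac hn\sum_{i=1}^nS_i^{(1)}\Bigr\}\Bigr\rangle^{\rm Heis}_{n,\beta,1}
=\frac{\sinh(hm^\star)}{hm^\star},
\]
where the right side is $1$ if $hm^\star=0$.
\end{theorem}

\begin{theorem}[Anisotropic Heisenberg model]\label{thm aniso}
For every $\Delta<1$ and $h\in\bbC$,
\[
\lim_{n\to\infty}\Bigl\langle\exp\Bigl\{\frac hn\sum_{i=1}^nS_i^{(1)}\Bigr\}\Bigr\rangle^{\rm Heis}_{n,\beta,\Delta}
=I_0(hm^\star)=\sum_{k\geq0}\frac{(hm^\star/2)^{2k}}{(k!)^2}.
\]
\end{theorem}

\subsection{Quantum interchange model}
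Here $S\geq1$; for $S=\frac12$ the model is the isotropic Heisenberg model. For probability vectors $x=(x_1,\dots,x_\theta)$ let
\begin{equation}
\phi_\beta(x)=\frac\beta2\Bigl(\sum_ax_a^2-1\Bigr)-\sum_ax_a\log x_a,
\qquad\text{and put}\quad
\bc=\frac{2(\theta-1)}{\theta-2}\log(\theta-1).
\end{equation}
If $\beta\neq\bc$, then $\phi_\beta$ has a unique maximiser $x^\star$ with $x_1^\star\geq\dots\geq x_\theta^\star$. If $\beta=\bc$ there are two, one of which is the uniform vector, and as in \cite{BFU} we let $x^\star$ be the one with $x_1^\star>x_2^\star$. See Lemma \ref{lem max}.

For $\bh,x\in\bbC^r$, define
\begin{equation}\label{def R}
R(\bh;x)=\det\bigl[e^{h_ax_b}\bigr]_{a,b=1}^r\prod_{a<b}\frac{b-a}{(h_a-h_b)(x_a-x_b)}.
\end{equation}
The determinant vanishes on the hyperplanes $h_a=h_b$ and $x_a=x_b$, so $R$ extends to an entire function. It is symmetric in the coordinates of $x$.

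\begin{theorem}[Interchange model]\label{thm int}
For every complex $\theta\times\theta$ matrix $A$, with eigenvalues $\bh=(h_1,\dots,h_\theta)$,
\[
\lim_{n\to\infty}\Bigl\langle\exp\Bigl\{\frac1n\sum_{i=1}^nA_i\Bigr\}\Bigr\rangle^{\rm int}_{n,\beta}=R(\bh;x^\star).
\]
\end{theorem}

\section{Gaussian integral representation}
\label{sec rep}

In this section $H$ is either $H_n^{\rm int}$ or $H^{\rm Heis}_{n,1}$, and $\langle\cdot\rangle$ is its Gibbs state. We define matrices $e_{ab}$ on $\bbC^\theta$, for $1\leq a,b\leq r$, as follows.
\begin{itemize}
\item Interchange model: $r=\theta$, and the $e_{ab}$ are the matrix units.
\item Heisenberg model: $r=2$, $e_{11}=-e_{22}=S^{(3)}$, and $e_{12}=e_{21}^*=S^{(1)}+\ii S^{(2)}$.
\end{itemize}
In both cases the operators $E_{ab}=\sum_i(e_{ab})_i$ satisfy
\begin{equation}\label{comm}
[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb},
\end{equation}
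and therefore commute with $C=\sum_{a,b}E_{ab}E_{ba}$. We have $C=2\sum_{i<j}T_{i,j}+n\theta$ in the first case and $C=2(\sum_i\vec S_i)^2$ in the second. Thus $H=-C/(2n)$, up to an additive constant independent of $n$. Write $\bh\cdot E=\sum_ah_aE_{aa}$; all dot products are bilinear. Let
\[
Z(t,\bh)=\Tr e^{tC/2+\bh\cdot E},
\qquad
\chi(\bh)=\Tr_{\bbC^\theta}e^{\sum_ah_ae_{aa}} .
\]
Then $\chi$ is a symmetric function and $Z(0,\bh)=\chi(\bh)^n$. With $\rho_a=\frac{r+1}2-a$, we shall use the Vandermonde determinants
\begin{equation}\label{vdm}
V(x)=\prod_{a<b}(x_a-x_b),
\qquad
D(x)=\prod_{a<b}2\sinh\frac{x_a-x_b}2=\det\bigl[e^{\rho_ax_b}\bigr].
\end{equation}

\begin{lemma}\label{lem heat}
The function $u(t,\bh)=e^{t|\rho|^2/2}D(\bh)Z(t,\bh)$ satisfies $\partial_tu=\frac12\nabla^2u$.
\end{lemma}

\begin{proof}
It suffices to consider real $\bh$ with distinct coordinates. Let $\tau(X)=\Tr(Xe^{tC/2+\bh\cdot E})$ and $a\neq b$. By \eqref{comm}, $e^{\bh\cdot E}E_{ab}=e^{h_a-h_b}E_{ab}e^{\bh\cdot E}$. Cyclicity of the trace and \eqref{comm} give, respectively,
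\[
\tau(E_{ab}E_{ba})=e^{h_a-h_b}\,\tau(E_{ba}E_{ab}),
\qquad
\tau(E_{ab}E_{ba})-\tau(E_{ba}E_{ab})=(\partial_a-\partial_b)Z.
\]
Solving these two linear equations, and using $\tau(E_{aa}^2)=\partial_a^2Z$, we get
\[
2\partial_tZ=\tau(C)=\nabla^2Z+\sum_{a<b}\coth\Bigl(\frac{h_a-h_b}2\Bigr)(\partial_a-\partial_b)Z
=\nabla^2Z+2\,\frac{\nabla D\cdot\nabla Z}{D}.
\]
The determinant in \eqref{vdm} shows that $\nabla^2D=|\rho|^2D$. Hence $\nabla^2(DZ)=(2\partial_t+|\rho|^2)(DZ)$.
\end{proof}

We need two facts about $R(\bh;x)=V(\rho)\det[e^{h_ax_b}]/(V(\bh)V(x))$, namely
\begin{equation}\label{R facts}
R(0;x)=1,\qquad |V(x)R(\bh;x)|\leq Ke^{K|x|},
\end{equation}
where $K$ is uniform over bounded sets of $\bh$. For the first, let $s\to0$ in $R(s\rho;x)=D(sx)/V(sx)$. The second is clear on the torus $\{|h_a|=aL\text{ for all }a\}$ with $L\geq1$, since $|V(\bh)|\geq1$ there. It extends to the enclosed polydisc by the maximum principle.

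Let $\nu_n$ be the probability measure on $\bbR^r$ with density proportional to $we^{nF}$, where
\begin{equation}\label{def F}
F(x)=\log\chi(\beta x)-\tfrac\beta2|x|^2,
\qquad
w(x)=V(x)D(\beta x).
\end{equation}
Note that $w\geq0$, with equality only where two coordinates coincide, and that $F(x)\leq\text{const}-\frac\beta4|x|^2$.

\begin{proposition}\label{prop rep}
If $\bh\in\bbC^r$ and $|h_a-h_b|<2\pi n$ for all $a,b$, then
\begin{equation}\label{rep}
\bigl\langle e^{\bh\cdot E/n}\bigr\rangle
=e^{-\bh\cdot\bh/(2\beta n)}\,\frac{V(\bh/n)}{D(\bh/n)}\int_{\bbR^r}R(\bh;x)\,\nu_n(\dd x).
\end{equation}
\end{proposition}

\begin{proof}
Since $C$ and the $E_{aa}$ are commuting Hermitian matrices, $u$ is a finite sum $\sum_kc_k(t)e^{k\cdot\bh}$ over distinct $k\in\bbR^r$. By Lemma \ref{lem heat}, $c_k(t)=c_k(0)e^{t|k|^2/2}$. Integrating term by term, we find for $t>0$ and $\bh\in\bbC^r$ that
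\[
u(t,\bh)=(2\pi t)^{-r/2}\int_{\bbR^r}e^{-(y-\bh)\cdot(y-\bh)/(2t)}D(y)\chi(y)^n\,\dd y.
\]
Evaluate this at $(\beta/n,\bh/n)$ and substitute $y=\beta x$:
\[
u\bigl(\tfrac\beta n,\tfrac{\bh}n\bigr)
=\Bigl(\frac{\beta n}{2\pi}\Bigr)^{r/2}e^{-\bh\cdot\bh/(2\beta n)}\int e^{\bh\cdot x}D(\beta x)e^{nF(x)}\,\dd x.
\]
As $F$ is symmetric and $D$ is antisymmetric, we may replace $e^{\bh\cdot x}$ by its antisymmetrisation
\[
\frac1{r!}\det\bigl[e^{h_ax_b}\bigr]=\frac{V(\bh)V(x)}{r!\,V(\rho)}R(\bh;x).
\]
For $\bh$ with distinct coordinates, division by $e^{\beta|\rho|^2/(2n)}D(\bh/n)$ yields
\begin{equation}\label{Z rep}
Z\bigl(\tfrac\beta n,\tfrac{\bh}n\bigr)
=\kappa_n\,e^{-\bh\cdot\bh/(2\beta n)}\frac{V(\bh/n)}{D(\bh/n)}\int R(\bh;x)\,w(x)e^{nF(x)}\,\dd x,
\end{equation}
where $\kappa_n$ is a positive constant times $n^{r^2/2}e^{-\beta|\rho|^2/(2n)}$. By \eqref{R facts} and dominated convergence, this extends to coinciding coordinates. Now divide by the case $\bh=0$.
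\end{proof}

\begin{corollary}\label{cor lim}
We have $\frac1n\log\Tr e^{-\beta H}\to\max F$. If $U$ is a bounded open set containing all maximisers of $F$, then $\nu_n(U)\to1$ and
\[
\bigl\langle e^{\bh\cdot E/n}\bigr\rangle=\int_UR(\bh;x)\,\nu_n(\dd x)+o(1).
\]
In particular, if the maximisers are the permutations of a single vector $x$, then the limit is $R(\bh;x)$.
\end{corollary}

\begin{proof}
Since $F$ is continuous, $we^F$ is integrable and $w>0$ almost everywhere, $\int we^{nF}=e^{n\max F+o(n)}$. With \eqref{Z rep} at $\bh=0$ this gives the first claim. Outside $U$ we have $F\leq\max F-\delta$ for some $\delta>0$, so
\[
\int_{U^c}(1+|R|)\,we^{nF}\leq e^{(n-1)(\max F-\delta)}\int_{\bbR^r}(1+|R|)\,we^{F}.
\]
The last integral is finite by \eqref{R facts}, so $\int_{U^c}(1+|R|)\,\dd\nu_n\to0$. Finally, the prefactor in \eqref{rep} tends to $1$.
\end{proof}

\section{Isotropic Heisenberg Model -- Proof of Theorem \ref{thm iso}}
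\label{sec iso}

\begin{proof}[Proof of Theorem \ref{thm iso}]
In the coordinates $x=(v+m,v-m)$ we have
\[
F(x)=f(m)-\beta v^2,\qquad f(m)=\eta(2\beta m)-\beta m^2 .
\]
Euler's product for $\sinh$ gives
\[
\eta(y)=\log\theta+\sum_{k\geq1,\ \theta\nmid k}\log\Bigl(1+\frac{\theta^2y^2}{4\pi^2k^2}\Bigr).
\]
So $f$ is a strictly concave function of $m^2$, and it has exactly one maximiser in $[0,\infty)$. This point solves $m=\eta'(2\beta m)$, and in particular it lies in $[0,S)$. The choice $y=2\beta m$ in \eqref{def g} shows that $g_\beta\leq f$, with equality at this point. Hence it is also the unique maximiser $m^\star$ of $g_\beta$.

The maximisers of $F$ are thus the permutations of $(m^\star,-m^\star)$. By rotation invariance we may replace $S_i^{(1)}$ by $S_i^{(3)}$ in the theorem. Corollary \ref{cor lim} with $\bh=(\frac h2,-\frac h2)$ then gives the limit
\[
R\bigl(\tfrac h2,-\tfrac h2;m^\star,-m^\star\bigr)=\frac{e^{hm^\star}-e^{-hm^\star}}{2hm^\star}.\qedhere
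\]
\end{proof}

\section{Anisotropic Heisenberg Model -- Proof of Theorem \ref{thm aniso}}
\label{sec aniso}

Write $H_\Delta$ for the Hamiltonian, $\langle\cdot\rangle_\Delta$ for its Gibbs state, and $Z_\Delta(\beta)=\Tr e^{-\beta H_\Delta}$. Let $M^{(a)}=\frac1n\sum_iS_i^{(a)}$, which has norm $S$, and let $Q=(M^{(1)})^2+(M^{(2)})^2$. Then $H_\Delta$ commutes with $M^{(3)}$, and in operator norm
\begin{equation}\label{H M}
-\tfrac1nH_\Delta=Q+\Delta(M^{(3)})^2+O(1/n).
\end{equation}
We show that $M^{(3)}$ concentrates at $0$ and $Q$ at $(m^\star)^2$. Rotation invariance about the third axis then determines the moments of $M^{(1)}$.

\begin{proof}[Proof of Theorem \ref{thm aniso}]
Let $\gamma=\beta(1-\Delta)>0$. For Hermitian $X,Y$ we have $|\log\Tr e^X-\log\Tr e^Y|\leq\|X-Y\|$, so \eqref{H M} gives
\begin{equation}\label{compare}
\bigl\langle e^{-\gamma n(M^{(3)})^2}\bigr\rangle_1=e^{O(1)}\frac{Z_\Delta}{Z_1},
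\qquad
\bigl\langle e^{\gamma n(M^{(3)})^2}\bigr\rangle_\Delta=e^{O(1)}\frac{Z_1}{Z_\Delta}.
\end{equation}
By Theorem \ref{thm iso}, the law of $M^{(3)}$ in the state $\langle\cdot\rangle_1$ tends to the uniform law on $[-m^\star,m^\star]$ (a point mass if $m^\star=0$). For each $\eps>0$, the probability that $|M^{(3)}|<\eps$ therefore has a positive limit. So the first expectation in \eqref{compare} is $e^{o(n)}$, and $Z_\Delta=e^{o(n)}Z_1$. Jensen's inequality, applied to the second expectation, now gives
\begin{equation}\label{M3}
\bigl\langle(M^{(3)})^2\bigr\rangle_\Delta\to0.
\end{equation}

Next, since $Z_\Delta=e^{o(n)}Z_1$, Corollary \ref{cor lim} shows that for every $\beta>0$,
\[
\tfrac1n\log Z_\Delta(\beta)\to p(\beta):=\max_{y\geq0}\Bigl[\eta(y)-\frac{y^2}{4\beta}\Bigr].
\]
The maximiser $y=2\beta m^\star$ is unique and at most $2\beta S$, hence continuous in $\beta$. It follows that $p$ is differentiable, with $p'(\beta)=y^2/(4\beta^2)=(m^\star)^2$. Thus
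\[
\lim_{n\to\infty}\tfrac1n\log\bigl\langle e^{-sH_\Delta}\bigr\rangle_\Delta=p(\beta+s)-p(\beta)=s(m^\star)^2+o(s)\qquad(s\to0).
\]
Markov's inequality, with small $s$ of either sign, shows that $-H_\Delta/n\to(m^\star)^2$ in probability. The observables $H_\Delta/n$ and $M^{(3)}$ commute and are uniformly bounded, so \eqref{H M} and \eqref{M3} imply $\langle Q^k\rangle_\Delta\to(m^\star)^{2k}$ for every $k$.

Finally, let $M^\pm=M^{(1)}\pm\ii M^{(2)}$ and expand the powers of $M^{(1)}=\frac12(M^++M^-)$. Since $H_\Delta$ commutes with $M^{(3)}$, a word in $M^+$ and $M^-$ has zero expectation unless the two letters occur equally often. In particular the odd moments vanish. Since $M^\pm M^\mp=Q\pm M^{(3)}/n$, the letters commute up to $O(1/n)$, and a word with $k$ letters of each kind equals $Q^k+O(1/n)$. Hence
\[
\bigl\langle(M^{(1)})^{2k}\bigr\rangle_\Delta\to\binom{2k}k\Bigl(\frac{m^\star}2\Bigr)^{2k}.
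\]
Multiply by $h^{2k}/(2k)!$ and sum over $k$. Dominated convergence applies because $\|M^{(1)}\|=S$.
\end{proof}

\section{Interchange Model -- Proof of Theorem \ref{thm int}}
\label{sec int}

\begin{proof}[Proof of Theorem \ref{thm int}]
The Hamiltonian commutes with $g^{\otimes n}$ for every invertible matrix $g$. So the expectation in the theorem is invariant under conjugation of $A$, and it is continuous in $A$. The closure of the conjugacy class of $A$ contains $\mathrm{diag}(\bh)$, so the expectation equals $\langle e^{\bh\cdot E/n}\rangle$.

Here $F(x)=\log\sum_ae^{\beta x_a}-\frac\beta2|x|^2$, and the equation $\nabla F=0$ reads
\begin{equation}\label{mf}
x_a=e^{\beta x_a}\Big/\sum_be^{\beta x_b}\qquad(1\leq a\leq\theta).
\end{equation}
For probability vectors, Jensen's inequality gives $\log\sum_ae^{\beta x_a}\geq\sum_ax_a(\beta x_a-\log x_a)$, that is, $F\geq\phi_\beta+\frac\beta2$. Every solution of \eqref{mf} is a probability vector at which equality holds. Hence $F$ and $\phi_\beta$ have the same maximisers. For $\beta\neq\bc$ these are the permutations of $x^\star$, and Corollary \ref{cor lim} proves the theorem.

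For $\beta=\bc$ there is one further maximiser, $\bar x=(\frac1\theta,\dots,\frac1\theta)$. By Corollary \ref{cor lim}, it remains to show that $\nu_n(B)\to0$ for a small ball $B$ around $\bar x$. This holds because $w$ vanishes to higher order at $\bar x$ than at $x^\star$. Indeed, $w$ is a product of $N=\binom\theta2$ factors, which are comparable to $(x_a-x_b)^2$ on bounded sets. The Hessian of $F$ at $\bar x$ is at most $\beta^2/\theta-\beta$ times the identity, and $\bc<\theta$ by Lemma \ref{lem max}. So there are constants $c,K>0$ such that
\[
\int_Bw\,e^{n(F-\max F)}\leq K\int_{\bbR^\theta}|y|^{2N}e^{-cn|y|^2}\dd y=O\bigl(n^{-\theta/2-N}\bigr).
\]
Now take $x=x^\star+y/\sqrt n$, with $y$ in a fixed closed ball inside $\{y_1>\dots>y_\theta\}$. There $n(F-\max F)$ is bounded, since $\nabla F(x^\star)=0$. The $\theta-1$ factors of $w$ that involve $x_1$ are bounded away from zero, and the others are of order $1/n$. Hence, for some $c'>0$,
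\[
\int_{\bbR^\theta}w\,e^{n(F-\max F)}\geq c'\,n^{-\theta/2-N+\theta-1}.
\]
Therefore $\nu_n(B)=O(n^{1-\theta})$.
\end{proof}

\appendix

\section{The maximisers of $\phi_\beta$}

The function $\phi_\beta$ also governs the classical Curie--Weiss--Potts model, and its maximisers are known \cite{EW}. We include a proof so that the paper is self-contained.

\begin{lemma}\label{lem max}
Let $\theta\geq3$ and $x(t)=(t,\frac{1-t}{\theta-1},\dots,\frac{1-t}{\theta-1})$. Up to permutations, $\phi_\beta$ has exactly one maximiser if $\beta\neq\bc$. If $\beta=\bc$ it has exactly two, namely $x(\frac1\theta)$ and $x(1-\frac1\theta)$. Moreover, $\bc<\theta$.
\end{lemma}

\begin{proof}
A maximiser satisfies \eqref{mf}, so its coordinates are positive and $\beta x_a-\log x_a$ does not depend on $a$. The coordinates therefore take at most two values, and if they take two, the larger exceeds $1/\beta$. This larger value occurs only once: the function $\frac\beta2s^2-s\log s$ is strictly convex for $s>1/\beta$, so moving two such coordinates apart would increase $\phi_\beta$. It thus suffices to maximise $\psi(t)=\phi_\beta(x(t))$ over $0<t<1$.

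Direct calculation gives $\psi'(\frac1\theta)=0$ and
\[
\psi''(t)=\frac{\beta\theta}{\theta-1}-\frac1{t(1-t)},
\qquad
\psi(t)-\psi(1-t)=(2t-1)\lambda,
\quad\text{where }\lambda=\frac{(\theta-2)(\beta-\bc)}{2(\theta-1)}.
\]
So $\psi'$ is strictly convex on $(0,\frac12]$, strictly concave on $[\frac12,1)$, and $\psi'(\frac12)=\lambda$.

If $\lambda>0$, every maximiser lies in $[\frac12,1)$. There the concave function $\psi'$ starts positive, so it has at most one zero. The case $\lambda<0$ is the mirror image. If $\lambda=0$, then $\psi'$ vanishes at $\frac1\theta$ and $\frac12$. By strict convexity it is positive on $(0,\frac1\theta)$ and negative on $(\frac1\theta,\frac12)$, and $\psi''(\frac1\theta)<0$. The last inequality says that $\bc<\theta$. Since $\psi(t)=\psi(1-t)$, the maximisers are $\frac1\theta$ and $1-\frac1\theta$.
\end{proof}

\end{document}
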